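\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Generalized primitive potentials]{Generalized primitive potentials: existence, completeness and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zakharov and Zakharov defined generalized primitive potentials of the Schr\"odinger operator by a formally derived contour problem and made two conjectures about them. We prove that the problem is uniquely solvable for a class of measurable data containing theirs. We then give necessary and sufficient spectral conditions for a bounded potential to be generalized primitive. Both conjectures fail in their original generality, and we prove corrected versions with measurable dressing functions. A bounded potential with the prescribed band spectrum is generalized primitive if its reflection coefficient decays at high energy and stays away from $1$ in modulus. A one-band generalized primitive potential with a nondegenerate Schwartz reflection coefficient is a Schwartz perturbation of a primitive potential.
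\begin{description}
\item[Keywords] Schr\"odinger equation, primitive potentials, soliton gas, Weyl functions
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

We study the Schr\"odinger operator
\begin{equation}
L=-\frac{d^2}{dx^2}+u(x),\quad -\infty<x<\infty,
\end{equation}
for real potentials that are bounded but need not decay or be quasiperiodic, together with the KdV equation
\begin{equation}
u_t=6uu_x-u_{xxx}.\label{eq:KdV}
\end{equation}

Dyachenko, Zakharov and Zakharov~\cite{DZZ16} obtained a family of such potentials by letting the number of solitons tend to infinity. These {\it primitive potentials} depend on two positive dressing functions $R_1$, $R_2$ on an interval $[k_1,k_2]$. In~\cite{ZZ20}, Zakharov and Zakharov added a reflection coefficient $r(k)$ and wrote down a contour problem for the resulting {\it generalized primitive potentials}. Their derivation is formal. It is not shown that the problem has a solution, that the potential is bounded, or that the spectrum is the expected set $\Sigma=[-k_2^2,-k_1^2]\cup[0,\infty)$. Their paper ends with two conjectures. The first says that every bounded potential with spectrum $\Sigma$, of multiplicity two on the positive axis, is generalized primitive. The second says that every generalized primitive potential is a spatially localized perturbation of a primitive one.

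Several cases have since been treated rigorously. Girotti, Grava, Jenkins and McLaughlin~\cite{GGJM21} analyzed the case $R_2=0$, $r=0$. Rybkin~\cite{R23,R25} allowed a reflection coefficient and a measure in place of $R_1$, still with $R_2=0$. Yan, Geng and Wei~\cite{YGW26} found the large-time asymptotics for two analytic dressing functions and $r=0$. In the converse direction, Nabelek~\cite{N20} showed that finite-gap potentials are primitive. Zhu~\cite{Z26} showed that smooth solitonless potentials converging rapidly to elliptic waves at $\pm\infty$ lead to a uniquely solvable problem of the form considered in~\cite{ZZ20}; see~\cite{GJZZ26} for the focusing NLS equation. These converse results start from a prescribed behavior of $u$ at infinity. To our knowledge, neither conjecture has been settled.

In this paper we allow measurable dressing functions and make no assumption on the asymptotics of $u$. We first prove that the contour problem is uniquely solvable for a class of data containing that of~\cite{ZZ20}, and that the potential is bounded and has purely absolutely continuous spectrum $\Sigma$ (Proposition~\ref{prop:spectrum} and Theorem~\ref{thm:existence}). Our main result, Theorem~\ref{thm:main}, characterizes generalized primitive potentials by their Weyl functions. It gives a corrected form of the first conjecture, in which double degeneracy is required to be uniform (Corollary~\ref{cor:uniform}). These results hold for any finite number of bands. For one band, we prove the second conjecture, with a Schwartz perturbation, when $r$ has the properties of the reflection coefficient of a Schwartz potential (Theorem~\ref{thm:local}). Finally, a single example within the class of~\cite{ZZ20} shows that both conjectures fail without additional hypotheses (Theorem~\ref{thm:counter}).

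We borrow several ideas. Uniqueness comes from a vanishing lemma in the manner of Zhou~\cite{Z89}. The normalization of Weyl solutions by outer functions, and the use of an integrability condition to secure uniqueness, follow the scattering theory of Volberg and Yuditskii for Jacobi matrices~\cite{VY02}. Scalar factors are used to bring a jump to primitive form in~\cite{N20,Z26}.

\section{The dressing method as a contour problem}\label{sec:contour}

Let $\Ga\subset(0,\infty)$ be a finite union of disjoint nondegenerate compact intervals, with $k_1=\min\Ga$ and $k_2=\max\Ga$. Put
\[
\Sigma_-=\{-p^2:p\in\Ga\},\qquad \Sigma=\Sigma_-\cup[0,\infty).
\]
We write the energy as $z=-\la^2$, where $\la=-ik$. The domain $\Omega=\{\Re\la>0\}\setminus\Ga$ then corresponds to $\CC\setminus\Sigma$. Boundary values at $p\in\Ga$ are taken at $\la=p-i0$. These, and the boundary values at $\la=-ik$ with $k>0$, correspond to $z+i0$. By the {\it axis} we mean the line $\Re\la=0$.

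We first recall some spectral theory (see~\cite{T14}). A {\it potential} is a real continuous function. If $L$ is bounded below, it is in the limit point case at both ends. Let $\psi_\pm$ be the Weyl solutions, square integrable at $\pm\infty$. The Weyl functions and the diagonal Green function
\[
m_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad G=-\frac1{m_++m_-}=\frac{\psi_-\psi_+}{W(\psi_-,\psi_+)},\qquad W(f,g)=f'g-fg',
\]
are Herglotz functions of $z$. They depend on a base point $x$, which is $0$ unless stated otherwise. As $\la\to+\infty$ we have~\cite{A81}
\begin{equation}
m_\pm=-\la-\frac{u(x)}{2\la}+o(\la^{-1}),\qquad 2\la G=1-\frac{u(x)}{2\la^2}+o(\la^{-2}).\label{eq:atkinson}
\end{equation}
For real energies put
\begin{equation}
w_\pm=\Im m_\pm,\qquad T=\frac{2\sqrt{w_+w_-}}{|m_++m_-|},\qquad Z_\pm=\frac{1+|m_\pm|^2}{w_\pm}.
\end{equation}
The function $T\in[0,1]$ is the modulus of the transmission coefficient~\cite{GNP97} and does not depend on the base point. The absolutely continuous spectrum has multiplicity two where $T>0$, and $u$ is {\it reflectionless} where $T=1$. Where $T>0$, a direct computation and the Cauchy--Schwarz inequality give
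\begin{equation}
\frac{T^2}{4}(Z_++Z_-)=\Im\frac{m_+m_--1}{m_++m_-},\qquad \frac4{T^2}\le Z_+Z_-.\label{eq:TZ}
\end{equation}
The fraction in the first identity is a Herglotz function, so $T^2Z_\pm$ is always locally integrable.

Let $\Sm$ be the set of functions $h$ in the Smirnov class of $\Omega$ that satisfy $h(\ov\la)=\ov{h(\la)}$. We use the following standard facts (see~\cite{D70}). The class $\Sm$ is a real algebra, and membership in it is a local condition at the boundary. This condition holds for functions with bounded argument, hence for Herglotz functions and Cauchy integrals. If $0\ne h\in\Sm$, then $\log|h|$ is integrable with respect to harmonic measure. If $h\in\Sm$ is integrable on $\Ga$, then by Smirnov's theorem
\begin{equation}
h(\la)-\frac1\pi\int_\Ga\frac{\Im h(p)}{\la-p}\,dp\quad\mbox{is analytic across }\Ga.\label{eq:smirnov}
\end{equation}
If moreover $h(-ik)/(1+k^2)$ is integrable, then
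\begin{equation}
h(\la)=\frac\la\pi\int_\RR\frac{\Re h(-ik)}{\la^2+k^2}\,dk+\frac{2\la}\pi\int_\Ga\frac{\Im h(p)}{\la^2-p^2}\,dp.\label{eq:poisson}
\end{equation}
Indeed, the last term is imaginary on the axis, and after subtracting it we can apply the Poisson formula in the half-plane.

{\it Dressing data} consist of measurable functions $R_1,R_2:\Ga\to(0,\infty)$ and $r:\RR\to\CC$ such that
\begin{equation}
r(-k)=\ov{r(k)},\qquad |r|<1\mbox{ a.e.},\qquad r(k)=O(|k|^{-3}).
\end{equation}
Put $\omega=\sqrt{R_2/R_1}$ and $\theta=\la x-4\la^3t$. For fixed $x,t$, we call a pair $\chi_\pm\in\Sm$ {\it admissible} if the functions $\psi_\pm=e^{\mp\theta}\chi_\pm$ satisfy, almost everywhere,
\begin{gather}
\psi_-=\ov{\psi_+}+r(k)\psi_+\quad\mbox{at }\la=-ik,\label{eq:axis}\\
\Im\psi_-=\pi R_1\Re\psi_+,\qquad \Im\psi_+=\pi R_2\Re\psi_-\quad\mbox{on }\Ga,\label{eq:band}
\end{gather}
and if
\begin{equation}
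\int_\RR\frac{|\chi_+(-ik)|^2}{1+k^2}\,dk+\int_\Ga\left(\omega|\chi_-|^2+\omega^{-1}|\chi_+|^2\right)dp<\infty.\label{eq:class}
\end{equation}
A {\it solution of the contour problem} is an admissible pair with $\chi_+\to1$ as $\la\to+\infty$.

Define $\chi(\la)=\chi_-(\la)$ and $\chi(-\la)=\chi_+(\la)$ for $\la\in\Omega$. This is the function $\chi$ of~\cite{ZZ20}, and \eqref{eq:axis}--\eqref{eq:band} are the jump conditions given there. For the positive H\"older dressing functions of~\cite{ZZ20}, the weight $\omega$ can be omitted from~\eqref{eq:class}.

\begin{proposition}\label{prop:unique}
Every admissible pair has the representation
\begin{equation}
\chi(\la)=c+\frac1{2\pi}\int_\RR\frac{\rho(k)\,dk}{\la+ik}+A(\la),\qquad \rho=re^{-2\theta}\chi_+\in L^1\cap L^2,\label{eq:rep}
\end{equation}
where $c$ is real, and $A$ is analytic off $\pm\Ga$ and vanishes at infinity. If $c=0$, then $\chi=0$. Hence the contour problem has at most one solution.
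\end{proposition}

\begin{proof}
By~\eqref{eq:axis}, $\rho$ is the jump of $\chi$ on the axis. It lies in $L^1\cap L^2$ by~\eqref{eq:class}. Let $A$ be the part of $\chi$ that is singular on $\pm\Ga$, defined by Cauchy integrals over loops around these cuts. Subtract $A$ and the integral in~\eqref{eq:rep} from $\chi$. By Smirnov's theorem, the difference lies in $(1\pm\la)H^2$ in the half-planes $\pm\Re\la>0$, and it has no jump. It is therefore an entire function bounded by $C(1+|\la|)|\Re\la|^{-1/2}$, hence a polynomial. It lies in $(1+|k|)L^2$ on the axis, so it is constant.

Now let $P=\chi_-\chi_+=\psi_-\psi_+$. By~\eqref{eq:class}, formula~\eqref{eq:poisson} applies to $P$. The jump conditions give
\begin{equation}
\begin{aligned}
\Re P&\ge(1-|r|)|\psi_+|^2&&\mbox{on the axis},\\
\Im P&=\pi R_1(\Re\psi_+)^2+\pi R_2(\Re\psi_-)^2&&\mbox{on }\Ga.
\end{aligned}\label{eq:positive}
\end{equation}
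If $c=0$, then $\la P\to0$ as $\la\to+\infty$. By monotone convergence in~\eqref{eq:poisson}, $\Re P=0$ on the axis. Thus $\chi_\pm$ vanish on the axis, and hence identically.
\end{proof}

A potential $u$ is {\it generalized primitive} if, for some dressing data and $t=0$, the contour problem has a solution for every $x$ and $L\psi_\pm=-\la^2\psi_\pm$. By Proposition~\ref{prop:unique} the data determine $u$, and we write $u=u[R_1,R_2,r]$. We call $u$ {\it primitive} if $r=0$.

\begin{proposition}\label{prop:spectrum}
Let $u=u[R_1,R_2,r]$. Then $\psi_\pm$ are Weyl solutions with $W(\psi_-,\psi_+)=2\la$. The spectrum of $L$ is $\Sigma$, and it is purely absolutely continuous of multiplicity two. Furthermore,
\begin{gather}
T(k^2)=\sqrt{1-|r(k)|^2},\qquad T(-p^2)=\frac{2\pi\sqrt{R_1R_2}}{1+\pi^2R_1R_2},\label{eq:T}\\
-2k_2^2-2\int_0^\infty k|r|\,dk\le u(x)\le2\int_0^\infty k|r|\,dk.\label{eq:bound}
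\end{gather}
\end{proposition}

\begin{proof}
By~\eqref{eq:poisson} and~\eqref{eq:positive}, $P/2\la$ is the Stieltjes transform in $z$ of an absolutely continuous measure with positive density on $\Sigma$. We use its exponential representation, as in~\cite{GHS95}. Since $P\to1$ as $\la\to+\infty$,
\begin{equation}
\log P=\int_{-k_2^2}^\infty\frac{\xi(s)\,ds}{s+\la^2},\qquad \xi=\frac1\pi\arg P.\label{eq:xi}
\end{equation}
Here $0\le\xi(s)\le1$ for $s<0$. On the axis $P=|\psi_+|^2+r\psi_+^2$, so $|\xi(k^2)|\le\pi^{-1}\arcsin|r|\le|r|/2$. In particular, $0<P\le2$ for large real $\la$, uniformly in $x$.

For such $\la$ the solutions $\psi_\pm$ have no zeros, so $L$ is bounded below. Their Wronskian $W$ satisfies $(\log(\psi_-/\psi_+))'=W/P$. The integral of this over $[0,1]$ is $2\la+o(1)$, so $W>0$ for large $\la$. Hence $\psi_\pm^2=P(\psi_+/\psi_-)^{\pm1}$ decays exponentially at $\pm\infty$. By analytic continuation, $\psi_\pm$ are Weyl solutions and $G=P/W$.

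Let $S(x,y)$ be the solution with $S=0$, $S'=1$ at $x=y$. It is entire in $z$, and
\[
\psi_-(x)\psi_+(y)-\psi_+(x)\psi_-(y)=W\,S(x,y).
\]
The left side has locally integrable boundary values, which are real on $\Ga$ and imaginary on the axis. By Smirnov's theorem and reflection, it is an odd entire function of $\la$. For small $x-y\ne0$, the factor $S$ has no zeros on a given compact set of energies. Thus $W/2\la$ is entire in $z$. It is a ratio of two Herglotz functions, so it is $O((1+|z|)^4|\Im z|^{-2})$ and is a polynomial. By~\eqref{eq:atkinson} it equals $1$.

So $G=P/2\la$ for every $x$, and the spectrum is $\Sigma$ and is purely absolutely continuous. Comparing~\eqref{eq:xi} with~\eqref{eq:atkinson} gives $u=-2\int\xi\,ds$, which proves~\eqref{eq:bound}.

For almost every boundary point, the boundary values of $\psi_\pm$ solve the Schr\"odinger equation and satisfy \eqref{eq:axis}--\eqref{eq:band} for all $x$. We substitute these relations into $W=2\la$ and $w_\pm|\psi_\pm|^2=\pm\Im(\ov{\psi_\pm}\psi_\pm')$. For $\la=-ik$, $k>0$, we get
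\begin{equation}
w_+|\psi_+|^2=k,\qquad w_-|\psi_-|^2=k(1-|r|^2).\label{eq:flux1}
\end{equation}
For $\la=p\in\Ga$, with $V=W(\Re\psi_-,\Re\psi_+)$, we get
\begin{equation}
w_+|\psi_+|^2=\pi R_2V,\quad w_-|\psi_-|^2=\pi R_1V,\quad (1+\pi^2R_1R_2)V=2p.\label{eq:flux2}
\end{equation}
Since $T=\sqrt{w_+w_-}\,|\psi_+\psi_-|/|\la|$, this proves~\eqref{eq:T}. In particular $T>0$ a.e.\ on $\Sigma$.
\end{proof}

\section{Construction of the potentials}\label{sec:existence}

We call dressing data {\it regular} if
\begin{equation}
\log(R_1R_2)\in L^\infty(\Ga),\qquad \int_\Ga\frac{|\log(R_1/R_2)|}{\sqrt{\operatorname{dist}(p,\partial\Ga)}}\,dp<\infty,\label{eq:regular}
\end{equation}
and if either $r$ is continuous or $\|r\|_\infty<1$. Here $\partial\Ga$ is the set of endpoints. The data of~\cite{ZZ20} are regular, including those with $r(0)=-1$.

\begin{theorem}\label{thm:existence}
For regular data, the contour problem has a unique solution for all real $x,t$. For each $t$, the function
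\begin{equation}
u=2q_x,\qquad q=\lim_{\la\to+\infty}\la(\chi-1),\label{eq:u}
\end{equation}
is the generalized primitive potential with data $(R_1e^{8p^3t},R_2e^{-8p^3t},re^{8ik^3t})$. If $r=O(|k|^{-n})$ for all $n$, then $u$ is a smooth solution of~\eqref{eq:KdV} satisfying~\eqref{eq:bound} on all of $\RR^2$.
\end{theorem}

\begin{proof}
We first remove the weight. By~\eqref{eq:regular}, $\log\omega$ is integrable with respect to harmonic measure. Solve the Dirichlet problem in $\Omega$ with data $0$ on the axis and $\frac12\log\omega+c_j$ on the $j$-th interval of $\Ga$. The period matrix of the harmonic measures is nonsingular, so we can choose the constants $c_j$ to make the conjugate function single-valued. Exponentiating, we obtain $h$ with $h^{\pm1}\in\Sm$, $|h|=1$ on the axis, and $|h|^2$ comparable to $\omega$ on $\Ga$. By reflection $h$ is analytic on the axis and at infinity, and we take $h(\infty)=1$.

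For the rest of the proof we replace $(\chi_-,\chi_+)$ by $(h\chi_-,h^{-1}\chi_+)$. This replaces $r$ by $rh^2$, removes $\omega$ from~\eqref{eq:class}, and changes $q$ by a constant. On $\Ga$ put
\[
F=\pi^{-1}(\Im\chi_-,\Im\chi_+),\qquad Y=(\Re\chi_+,\Re\chi_-).
\]
Before the replacement, \eqref{eq:band} says that $(\psi_-,\psi_+)$ lies in a real two-dimensional subspace of $\CC^2$, on which
\[
\Im(\psi_-\psi_+)=\frac{\pi\sqrt{R_1R_2}}{1+\pi^2R_1R_2}\left(\omega|\psi_-|^2+\omega^{-1}|\psi_+|^2\right).
\]
After the replacement it therefore says that $(F,Y)$ lies in a two-dimensional subspace on which $F\cdot Y\ge\delta(|F|^2+|Y|^2)$, with $\delta>0$ independent of $p$. Such a subspace is a graph $Y=DF$, where the real matrix $D(p)$ is bounded and $F\cdot DF\ge\delta|F|^2$. Its dependence on $x,t$ is $D=\Theta D_0\Theta$, where $\Theta=\operatorname{diag}(e^\theta,e^{-\theta})$.

By~\eqref{eq:smirnov}, the last term of~\eqref{eq:rep} is now
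\[
A(\la)=\int_\Ga\frac{F_1(p)\,dp}{\la-p}-\int_\Ga\frac{F_2(p)\,dp}{\la+p}.
\]
By the Plemelj formulas, admissible pairs correspond exactly to the solutions in $L^2$, with $F$ real and $\rho(-k)=\ov{\rho(k)}$, of the system
\begin{equation}
\begin{aligned}
\left[D+\begin{pmatrix}\mathsf K&-\mathsf H\\-\mathsf H&\mathsf K\end{pmatrix}\right]F-\mathsf B_1\rho&=c\begin{pmatrix}1\\1\end{pmatrix},\\
(1+b\,\Pi\mathsf U)\rho-b\,\mathsf B_2F&=c\,b,\qquad b=rh^2e^{2ikx+8ik^3t}.
\end{aligned}\label{eq:system}
\end{equation}
Here $\mathsf K$ and $\mathsf H$ have kernels $1/(p+p')$ and $\mathrm{p.v.}\,1/(p-p')$ on $\Ga$, $\mathsf U\rho(k)=\rho(-k)$, and $\Pi$ is the projection onto $H^2$ of the upper $k$-half-plane. The vector $\mathsf B_1\rho(p)$ consists of the values of the integral term of~\eqref{eq:rep} at $\la=-p$ and $\la=p$, and $\mathsf B_2F(k)=A(ik)$. For the data of~\cite{ZZ20} one may take $h=1$. Then~\eqref{eq:system} is the singular integral system of that paper, with $f=F_1$ and $g=-F_2$, up to misprints there in the terms containing $\rho$.

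The operators $\mathsf B_1,\mathsf B_2$ are Hilbert--Schmidt. Since $\mathsf K\ge0$ and $\mathsf H$ is bounded and skew-symmetric, the operator in square brackets is coercive, hence invertible. If $\|r\|_\infty<1$, then $1+b\Pi\mathsf U$ is invertible. If $r$ is continuous, then $(b\Pi\mathsf U)^2$ is compact, because the Hankel operator $\Pi\mathsf Ub\Pi$ is compact by Hartman's theorem~\cite{P03}. In that case $1+sb\Pi\mathsf U$ is Fredholm for all $s$, so its index is zero. In both cases~\eqref{eq:system} is Fredholm of index zero. Its kernel is trivial by Proposition~\ref{prop:unique}, so it is uniquely solvable. We set $c=1$.

As functions of $x$ with values in $L^2\cap L^\infty$, $b$ is of class $C^2$ and $kb$ is of class $C^1$. Hence $(\rho,F)$ is $C^2$ and $k\rho$ is $C^1$ with values in $L^2$, and $u$ is continuous. It follows that
\[
\chi_{xx}+2\la\chi_x-u\chi
\]
has the form~\eqref{eq:rep}, with densities in $L^2$ and constant term $2q_x-u=0$. It corresponds to the pair $\psi_\pm''-(u+\la^2)\psi_\pm$. This pair satisfies the jump conditions, because these are independent of $x,t$ and $\la^2$ is real on the boundary. By Proposition~\ref{prop:unique} it vanishes, so $L\psi_\pm=-\la^2\psi_\pm$. Absorbing the factors $e^{\pm4\la^3t}$ into the data gives the second assertion.

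If $r$ decays rapidly, then $F$ and all $k^n\rho$ are smooth in $x,t$ with values in $L^2$. The pair $\psi_t-(2u-4\la^2)\psi_x+u_x\psi$ corresponds, by the equation just proved, to
\[
\chi_t-2\la\chi_{xx}-2u\chi_x+u_x\chi.
\]
This has constant term $u_x-2q_{xx}=0$, so it vanishes too. The compatibility condition of the two linear equations is~\eqref{eq:KdV}. The bound~\eqref{eq:bound} does not depend on $t$.
\end{proof}

\section{Recovering the dressing functions}\label{sec:complete}

We now determine which potentials are generalized primitive.

\begin{theorem}\label{thm:main}
A bounded potential is generalized primitive, with dressing functions on $\Ga$, if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] the spectrum of $L$ is $\Sigma$, and $T>0$ a.e.\ on $\Sigma$;
\item[(b)] $1-T(k^2)^2=O(k^{-6})$ as $k\to\infty$, outside a null set;
\item[(c)] as functions of the energy, $T(Z_++Z_-)$ is integrable on $\Sigma_-$ and $Z_+$ is integrable on bounded subsets of $[0,\infty)$.
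\end{enumerate}
It is primitive if and only if, in addition, it is reflectionless on $(0,\infty)$.
\end{theorem}

\begin{proof}
Write $\|\psi\|^2=|\psi(0)|^2+|\psi'(0)|^2$. The identities \eqref{eq:flux1}--\eqref{eq:flux2} give
\begin{equation}
\begin{aligned}
\|\psi_+\|^2&=kZ_+&&\mbox{at }\la=-ik,\ k>0,\\
\omega\|\psi_-\|^2+\omega^{-1}\|\psi_+\|^2&=pT(Z_++Z_-)&&\mbox{at }\la=p\in\Ga.
\end{aligned}\label{eq:norms}
\end{equation}
On a bounded set of energies we have $|\psi(x)|\le C_x\|\psi\|$, and $\|\psi\|\le C(|\psi(0)|+|\psi(x_0)|)$ for a suitable small $x_0$. So (c) is equivalent to local convergence of the integrals~\eqref{eq:class} for all $x$. Together with Proposition~\ref{prop:spectrum}, this proves necessity. The last assertion will follow from~\eqref{eq:T}.

Conversely, assume (a)--(c). We normalize the Weyl solutions in two steps.

{\it The modulus on the axis.} We have $\Im G=\frac14T^2(1/w_++1/w_-)$. By (b), at any base point,
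\begin{equation}
k/w_+(k^2)\le8k\Im G(k^2)\quad\mbox{for large }k.\label{eq:tail}
\end{equation}
The right side is integrable against $dk/(1+k^2)$, because $G$ is a Stieltjes transform. By (c), $k/w_+$ is then integrable against this measure on all of $(0,\infty)$. So is its logarithm, since $w_+\le|m_+|$ and $m_+$ is a Herglotz function. Let $J$ be the outer function in $\Re\la>0$, positive for real $\la$, with $|J(-ik)|^2=|k|/w_+(k^2)$.

The function $G$ is analytic off $\Sigma$ and increases strictly in each gap, so it has finitely many zeros there, all simple. These are the poles of $m_+$ and $m_-$. No pole is common to both, since it would be an eigenvalue. Let $\mu_j$ be the poles of $m_+$ in $\Omega$, and let $y_1,y_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. Put
\[
\alpha=J\prod_j\frac{\la-\mu_j}{\la+\mu_j},\qquad \psi_+=\alpha(y_1+m_+y_2),\qquad \psi_-=\frac{2\la G}{\alpha}(y_1-m_-y_2).
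\]
These Weyl solutions are analytic in $\Omega$, and $W(\psi_-,\psi_+)=2\la$.

{\it The phase on the cuts.} For a bounded real function $\beta$ on $\Ga$, let
\[
h(\la)=\exp\int_\Ga\frac{2\la\beta(p)}{\la^2-p^2}\,dp.
\]
Then $h$ has bounded argument, $|h|=1$ on the axis, and $\arg h=\pi\beta$ on $\Ga$. Replacing $(\psi_-,\psi_+)$ by $(h\psi_-,h^{-1}\psi_+)$ preserves their Wronskian and multiplies $W(\psi_-,\ov{\psi_+})$ by $e^{2\pi i\beta}$ on $\Ga$. We choose a measurable $\beta$ with $|\beta|\le1/4$ that makes $W(\psi_-,\ov{\psi_+})$ real, and make this replacement.

{\it The jump conditions.} On $\Ga$, both $W(\psi_-,\psi_+)$ and $W(\psi_-,\ov{\psi_+})$ are now real. Adding and subtracting them gives
\[
W(\Im\psi_-,\Re\psi_+)=0,\qquad W(\Re\psi_-,\Im\psi_+)=0.
\]
The solutions $\Re\psi_\pm$ are nonzero because $w_\pm>0$. Hence~\eqref{eq:band} holds with real measurable $R_1,R_2$ independent of $x$. The derivation of~\eqref{eq:flux2} did not use their signs. Its first two identities show that $R_1$, $R_2$ and $V$ are nonzero and have the same sign, and the third shows that this sign is positive.

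On the axis, the choice of $J$ gives $W(\ov{\psi_+},\psi_+)=-2ik=W(\psi_-,\psi_+)$. Thus $\psi_--\ov{\psi_+}$ is a multiple $r(k)\psi_+$, and $r(-k)=\ov{r(k)}$. By~\eqref{eq:flux1}, $|r|^2=1-T^2$. So $(R_1,R_2,r)$ are dressing data.

{\it The growth conditions.} Condition~\eqref{eq:class} holds for every $x$ by~\eqref{eq:norms}, (c), \eqref{eq:flux1} and~\eqref{eq:tail}. The functions $\chi_\pm=e^{\pm\la x}\psi_\pm$ satisfy the Smirnov condition at finite boundary points, since all their factors do. At infinity we need only examine the factors $e^{\pm\la x}(y_1\pm m_\pm y_2)$. As $y_1,y_2=O(e^{|x|\Re\la})$, these satisfy the Smirnov condition after multiplication by $e^{-2|x|\la}$. They tend to $1$ as $\la\to+\infty$, so their canonical factorizations contain no exponential factor. Hence $\chi_\pm\in\Sm$, and the pair is admissible.

Finally, its constant in~\eqref{eq:rep} satisfies $c^2=\lim2\la G=1$. Since $\chi_+>0$ for large real $\la$, we have $c=1$.
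\end{proof}

\begin{corollary}\label{cor:uniform}
The potentials $u[R_1,R_2,r]$ with regular data and $\|r\|_\infty<1$ are exactly the bounded potentials with spectrum $\Sigma$ that satisfy {\rm(b)} and $\operatorname{ess\,inf}_\Sigma T>0$.
\end{corollary}

\begin{proof}
One inclusion follows from Theorem~\ref{thm:existence} and~\eqref{eq:T}. Conversely, if $T$ is bounded below, then (c) follows from~\eqref{eq:TZ}, and Theorem~\ref{thm:main} provides dressing data. By~\eqref{eq:T}, $\|r\|_\infty<1$ and $\log(R_1R_2)$ is bounded. On $\Ga$ we have
\[
\pm\log\omega\le\log^+\left(\omega^{\pm1}|\chi_\mp|^2\right)-2\log|\chi_\mp|.
\]
The first term on the right lies in every $L^s(\Ga)$ with $s<\infty$, by~\eqref{eq:class}. So both terms are integrable with respect to harmonic measure, whose density is comparable to $\operatorname{dist}(p,\partial\Ga)^{-1/2}$. This gives~\eqref{eq:regular}.
\end{proof}

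Finite-gap potentials are the case $T=1$. Discontinuous dressing functions cannot be avoided here. Indeed, Theorem~\ref{thm:existence} produces potentials for which $T$ is a step function on $\Sigma_-$, and by~\eqref{eq:T} these have no continuous dressing.

\section{Removing the reflection coefficient}\label{sec:local}

We say that $r$ is {\it nondegenerate} if $|r(k)|<1$ for all $k\ne0$ and either $|r(0)|<1$, or $r(0)=-1$ and $1-|r(k)|^2\ge\delta k^2$ near $0$ for some $\delta>0$. The reflection coefficient of a Schwartz potential is a nondegenerate Schwartz function.

\begin{theorem}\label{thm:local}
Let $\Ga=[k_1,k_2]$, and let $(R_1,R_2,r)$ be regular data with $r$ a nondegenerate Schwartz function. Then there is a primitive potential $\wt u$ with the same spectrum such that $u[R_1,R_2,r]-\wt u$ is a Schwartz function.
\end{theorem}

We first match each tail of $u$ with a primitive potential, and then join the two tails. We use the following theorem of Marchenko.

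\begin{proposition}[See~\cite{M91,HMR16}]\label{prop:marchenko}
The potentials that are reflectionless on $(0,\infty)$ and have spectrum in $[-k_2^2,\infty)$ correspond bijectively to the positive measures $\sigma$ on $(-k_2,k_2)$ with $\int(k_2^2-p^2)^{-1}d\sigma\le1$, by the formula
\begin{equation}
m_\pm=-\la+\int\frac{d\sigma(p)}{\la\mp p}.\label{eq:marchenko}
\end{equation}
These potentials are smooth and bounded together with all their derivatives.
\end{proposition}

\begin{proposition}\label{prop:tails}
Let $u=u[R_1,R_2,r]$, where the data are regular and $r$ is a nondegenerate Schwartz function. Let $\tau$ be the outer function in $\Re\la>0$, positive for real $\la$, with $|\tau|^2=1-|r|^2$ on the axis. Put
\[
v_+=u[R_1,R_2,0],\qquad v_-=u[\tau^2R_2,\tau^{-2}R_1,0].
\]
Then $u(\pm x)-v_\pm(x)$ and all its derivatives are $O(x^{-n})$ for every $n$ as $x\to+\infty$.
\end{proposition}

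\begin{proof}
Let $\psi_\pm$ and $\varphi_\pm$ be the solutions belonging to $u$ and $v_+$, and let $\Delta=\psi_-\varphi_+-\psi_+\varphi_-\in\Sm$. This function is real on $\Ga$, and $\Re\Delta=\Re(r\psi_+\varphi_+)$ on the axis. We apply~\eqref{eq:poisson} to $\Delta$, multiply by $\la$, and let $\la\to+\infty$. By~\eqref{eq:rep} and~\eqref{eq:u}, we obtain a version of the trace formula of~\cite{DT79}:
\begin{equation}
u-v_+=\frac1\pi\frac{dI_0}{dx},\qquad I_\eta(x)=\int_\RR r(k)\,(\psi_+\varphi_+)(\eta-ik,x)\,dk.\label{eq:trace}
\end{equation}
Also $I_\eta(x)\to I_0(x)$ as $\eta\to0$, by~\eqref{eq:rep}.

Let $0<\eta=\Re\la\le\eta_0=\min(1,k_1/2)$. We claim that for each $n$ there is $N$ such that
\begin{equation}
|\psi_+|+|\psi_+'|\le Cx^{-n}(1+|\la|)^N\eta^{-N},\qquad x\ge2.\label{eq:decay}
\end{equation}
For $0\le x\le1$, the representation~\eqref{eq:rep} bounds the left side by $C(1+|\la|)\eta^{-1/2}$. Let $\zeta$ be smooth, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Then $\zeta\psi_+=(L-z)^{-1}[L,\zeta]\psi_+$, and $[L,\zeta]\psi_+$ is supported in $[0,1]$. We have $\operatorname{dist}(z,\Sigma)\ge\eta^2$ and
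\[
[x,(L-z)^{-1}]=-2(L-z)^{-1}\partial_x(L-z)^{-1}.
\]
Commuting $n$ times bounds $x^n\zeta\psi_+$ and its first two derivatives in $L^2$ by $C(1+|\la|)^N\eta^{-N}$. This proves~\eqref{eq:decay}, and the same bound holds for $\varphi_+$.

Fix $j\ge1$ and suppose that the derivatives of $u$ of order at most $j-2$ are bounded for $x\ge2$. By the Schr\"odinger equation and Proposition~\ref{prop:marchenko}, $\partial_x^j(\psi_+\varphi_+)$ satisfies a bound of the form~\eqref{eq:decay}. By analyticity, derivatives in $\eta$ can be turned into derivatives in $k$ and moved onto $r$. Hence
\[
|\partial_\eta^l\partial_x^jI_\eta(x)|\le C_lx^{-n}\eta^{-N}\quad\mbox{for all }l,
\]
with $N$ independent of $l$. Take $l=N+2$ and integrate repeatedly from $\eta_0$. We find that $x^n\partial_x^jI_\eta$ is bounded and converges uniformly as $\eta\to0$. Thus $(u-v_+)^{(j-1)}=O(x^{-n})$. In particular $u^{(j-1)}$ is bounded for $x\ge2$, and induction on $j$ proves the assertion about $v_+$.

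For the other tail, put
\[
\check\psi_+(\la,x)=\tau^{-1}\psi_-(\la,-x),\qquad \check\psi_-(\la,x)=\tau\psi_+(\la,-x).
\]
These satisfy \eqref{eq:axis}--\eqref{eq:band} with the data $(\tau^2R_2,\tau^{-2}R_1,-\ov r\tau/\ov\tau)$. By nondegeneracy, $\tau$ equals $\tau_0$ or $\tau_0\la/(1+\la)$, where $\log\tau_0$ is bounded, has bounded derivatives of all orders on the axis, and tends to $0$ at infinity. So the new data are regular, and the new reflection coefficient is a Schwartz function.

It remains to check~\eqref{eq:class} at $k=0$ when $r(0)=-1$. On the axis, \eqref{eq:rep} reads $\chi_+=1+A(ik)-\Pi\mathsf U(re^{2ikx}\chi_+)$. A Hankel operator with Schwartz symbol maps $H^2$ into smooth functions, so $\psi_+$ is smooth in $k$. It is real at $k=0$, so~\eqref{eq:axis} gives $\psi_-=O(k)$. Hence $\psi_-/\tau$ is bounded near $k=0$. Thus $u(-x)$ is the generalized primitive potential with the new data, and the first part of the proof applies to it.
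\end{proof}

Theorem~\ref{thm:local} follows from Proposition~\ref{prop:tails} and the next statement.

\begin{proposition}\label{prop:glue}
Let $\Ga=[k_1,k_2]$, and let $v_\pm$ be primitive potentials with regular data. There is a primitive potential $\wt u$ with spectrum $\Sigma$ such that $\wt u(\pm x)-v_\pm(x)$ and all its derivatives decay exponentially as $x\to+\infty$.
\end{proposition}

\begin{proof}
{\it Choice of a base point.} Let $v$ be one of $v_\pm$. We claim that there are arbitrarily large $a$ with $G(z,a)>0$ throughout the gap $(-k_1^2,0)$. Fix $z_0$ in the gap. Since $w_+>0$ on $\Sigma_-$, the operator on the right half-line has essential spectrum below $z_0$, so $G(z_0,\cdot)$ has infinitely many positive zeros. For $z$ in the gap, $\partial_xG=\pm1$ at every zero of $G(z,\cdot)$. Hence there are intervals $[a_0,a_1]$, arbitrarily far to the right, with $G(z_0,\cdot)$ positive inside and zero at the ends.

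As $z$ decreases from $z_0$, $G$ decreases strictly and becomes negative at the ends. Its maximum over $[a_0,a_1]$ cannot reach $0$, because this would create a double zero. So the nested compact sets $\{x\in[a_0,a_1]:G(z,x)\ge0\}$, $-k_1^2<z\le z_0$, have a common point $a$. By strict monotonicity in $z$, it has the required property.

{\it The measure attached to a tail.} Let $\sigma$ be the measure~\eqref{eq:marchenko} of $v$ at the base point $a$. Then $P=2\la G$ satisfies
\begin{equation}
\frac1P=1+\int\frac{d\sigma(p)}{p^2-\la^2}.\label{eq:P}
\end{equation}
This is analytic and positive for $0<\la<k_1$, so $\sigma$ is supported on $\pm\Ga$. Thus $P$ is analytic and zero-free off $\pm\Ga$, including at infinity, and $0<P\le1$ on the axis. Let $J$ be the outer function with $|J|^2=P$ on the axis. It continues to a zero-free analytic function off $-\Ga$, with
\[
J(\la)J(-\la)=P(\la),\qquad J(\infty)=1,\qquad 0<J\le1\mbox{ on }\Ga.
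\]
Define the measure $d\nu=e^{-2pa}J(p)^2d\sigma$ on $\Ga$. Then $\int(k_2^2-p^2)^{-1}d\nu\le e^{-2k_1a}$. Doing this for $v_+$ and for $v_-$, we obtain measures $\nu_+$ and $\nu_-$ for which this integral is as small as we wish.

{\it Construction of $\wt u$.} Let $\mu=\nu_++\nu_-$. For small $\mu$, iteration in $C(\Ga)$ solves the linear equation
\[
\phi(\la)=1+\int_\Ga\frac{\phi(p)\,d\mu(p)}{2p(p+\la)}
\]
with $1\le\phi\le2$ on $\Ga$. The equation continues $\phi$ off $-\Ga$, and $\Re\phi\ge1$ for $\Re\la\ge0$. We now use the computation familiar from Chandrasekhar's $H$-equation~\cite{C60}. Multiply the equations for $\phi(\la)$ and $\phi(-\la)$, substitute
\[
\frac1{(p+\la)(p'-\la)}=\frac1{p+p'}\left(\frac1{p+\la}+\frac1{p'-\la}\right)
\]
in the double integral, and use the equation once more. This gives
\begin{equation}
\phi(\la)\phi(-\la)=1+\int_\Ga\frac{\phi(p)^2d\mu(p)}{p^2-\la^2}.\label{eq:factor}
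\end{equation}
Let $\wt\sigma$ equal $\phi^2\nu_+$ on $\Ga$ and the mirror image of $\phi^2\nu_-$ on $-\Ga$. For large base points, $\int(k_2^2-p^2)^{-1}d\wt\sigma<1$. Proposition~\ref{prop:marchenko} then gives a potential $\wt u$ with measure $\wt\sigma$ at the base point $0$. By~\eqref{eq:P} and~\eqref{eq:factor}, its outer function is $\wt J=1/\phi$.

The reflection $x\to-x$ exchanges the roles of $\nu_+$ and $\nu_-$, so we treat only the right tail and let $v=v_+$. On $\Ga$ we have $d\wt\sigma=\kappa\,d\sigma$, where $\kappa=e^{-2\la a}J^2/\wt J^2$ is analytic near $\Ga$ and positive on $\Ga$. Therefore
\begin{equation}
\wt m_+-\kappa m_+\quad\mbox{is analytic near }\Ga\mbox{ and real on }\Ga.\label{eq:match}
\end{equation}

We check that $\wt u$ is primitive. The functions $\wt m_\pm$ are analytic in $\Omega$, and $1/\wt P>0$ on $(0,k_1)\cup(k_2,\infty)$ by~\eqref{eq:P}. So there is no spectrum outside $\Sigma$. By~\eqref{eq:match}, $\wt w_+=\kappa w_+>0$ and $\wt Z_+\le CZ_+$ on $\Sigma_-$. The function $Z_+$ is integrable there by~\eqref{eq:TZ} and~\eqref{eq:T}, since the data of $v$ are regular. The same holds for $\wt w_-$ and $\wt Z_-$. On $(0,\infty)$ we have $\wt T=1$, so $\wt Z_+$ is locally integrable by~\eqref{eq:TZ}. By Theorem~\ref{thm:main}, $\wt u$ is primitive.

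{\it Comparison of the tails.} Let $y_1,y_2$ be the solutions for $v$ with Cauchy data $(1,0)$ and $(0,1)$ at $a$, and put
\[
f=e^{-\la a}J(y_1+m_+y_2),\qquad g=\frac{2\la e^{\la a}}{J}\,y_2,\qquad S=e^{2\la a}\frac{J(-\la)}{J(\la)}.
\]
Define $\wt f,\wt g,\wt S$ in the same way for $\wt u$, with base point $0$. Formula~\eqref{eq:marchenko} continues $f$ to the complement of $\pm\Ga$. It gives $m_+(-\la)=m_+(\la)+2\la/P$, so $f(-\la)=g(\la)+S(\la)f(\la)$. Hence
\[
\Delta:=f(-\la)\wt f(\la)-f(\la)\wt f(-\la)=(g\wt f-f\wt g)+(S-\wt S)f\wt f.
\]
The first bracket is analytic near $\Ga$ by~\eqref{eq:match}.

We have $f=e^{-\la a}J\exp\int_a^xm_+(\la,y)\,dy$. Applying~\eqref{eq:marchenko} at each base point $y$, we see that $e^{\la x}f=1-q/\la+\cdots$ is analytic at infinity, with $2q'=v$. The same holds for $\wt f$. So $\Delta$ is odd, analytic off $\pm\Ga$, and equal to $2(q-\wt q)/\la+\cdots$ at infinity. For a counterclockwise loop $\gamma\subset\Omega$ around $\Ga$, we obtain
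\[
q-\wt q=\frac1{2\pi i}\oint_\gamma\Delta\,d\la=\frac1{2\pi i}\oint_\gamma(S-\wt S)f\wt f\,d\la.
\]
The energies on $\gamma$ form a compact subset of the resolvent sets of both operators. There the Weyl solutions $f,\wt f$ and all their $x$-derivatives decay exponentially as $x\to+\infty$, uniformly in $\la$. Differentiating in $x$ completes the proof.
\end{proof}

\section{A counterexample to both conjectures}\label{sec:counter}

Take $R_1=R_2=1$ on $[k_1,k_2]$. Let $r$ be smooth, even and compactly supported, with $r(0)=-1$, $-1<r(k)\le0$ for $k\ne0$, and
\begin{equation}
1-r(k)^2=\exp\left(-e^{1/k^2}\right)\quad\mbox{for small }k\ne0.\label{eq:flat}
\end{equation}
These data satisfy all the requirements of~\cite{ZZ20}. Let $u=u[1,1,r]$ be given by Theorem~\ref{thm:existence}.

\begin{theorem}\label{thm:counter}
The potential $u(-x)$ is smooth and bounded and has purely absolutely continuous spectrum $\Sigma$ of multiplicity two, but it is not generalized primitive. Moreover, there is no primitive potential $\wt u$ with $u-\wt u\in L^1(\RR)$.
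\end{theorem}

\begin{proof}
The reflection $x\to-x$ preserves the spectral properties in Proposition~\ref{prop:spectrum} and exchanges $Z_+$ and $Z_-$. If $u(-x)$ were generalized primitive, Theorem~\ref{thm:main} would make both $Z_\pm$ integrable on $[0,1]$. By~\eqref{eq:TZ}, $4/T\le Z_++Z_-$. But $1/T$ is not integrable on $[0,1]$, by~\eqref{eq:T} and~\eqref{eq:flat}.

Now suppose that $\wt u$ is primitive and $u-\wt u\in L^1$, and let $0<k<1$. By~\eqref{eq:marchenko}, $\wt w_+(k^2)\ge k$ and $|\wt m_+(k^2)|\le C/k$ at every base point. The Weyl solution normalized by $\Im(\ov\psi\psi')=1$ therefore satisfies $|\psi|^2+|\psi'|^2=\wt Z_+\le Ck^{-3}$ everywhere. Its real and imaginary parts give a fundamental matrix of determinant one, so all transfer matrices of $\wt u$ at energy $k^2$ are bounded by $Ck^{-3}$. By Gronwall's inequality, those of $u$ are bounded by $M=\exp(C'k^{-3})$.

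We finish with an argument of Simon~\cite{S96}. At energy $k^2+i\varepsilon$, the transfer matrices of $u$ between $0$ and $x$ are bounded by $Me^{M\varepsilon|x|}$. So $\psi=y_1+m_+y_2$ satisfies
\[
|\psi|^2+|\psi'|^2\ge(1+|m_+|^2)M^{-2}e^{-2M\varepsilon x},\qquad x>0.
\]
Since $u$ is bounded, $\int_0^\infty|\psi'|^2\le C\int_0^\infty|\psi|^2$. Hence
\[
\Im m_+=\varepsilon\int_0^\infty|\psi|^2dx\ge C^{-1}(1+|m_+|^2)M^{-3}.
\]
Thus $Z_+\le CM^3$, and likewise $Z_-\le CM^3$. By~\eqref{eq:TZ}, $T(k^2)^2\ge\exp(-C''k^{-3})$ for almost all small $k$. This contradicts~\eqref{eq:flat}.
\end{proof}

\section{Conclusion}

Double degeneracy of the spectrum means that $T>0$, and this is not enough for either conjecture of~\cite{ZZ20}. Theorem~\ref{thm:main} gives the exact replacement for the first conjecture. Theorem~\ref{thm:local} proves the second for nondegenerate Schwartz reflection coefficients. Two questions are left open.

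\begin{enumerate}
\item The two tails in Proposition~\ref{prop:tails} have dressing functions as smooth as $R_1$ and $R_2$. For the single potential $\wt u$ in Theorem~\ref{thm:local}, we have shown only that the dressing functions are positive and measurable. We do not know whether they can be chosen H\"older continuous when $R_1$ and $R_2$ are.

\item The choice of the base point in Proposition~\ref{prop:glue} uses that there is only one gap. We have not proved Theorem~\ref{thm:local} for several bands.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A81} F.~V.~Atkinson, On the location of the Weyl circles, Proc. Roy. Soc. Edinburgh A 88 (1981), 345--356.

\bibitem{C60} S.~Chandrasekhar, {\it Radiative Transfer}, Dover, 1960.

\bibitem{DT79} P.~Deift, E.~Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{D70} P.~Duren, {\it Theory of $H^p$ Spaces}, Academic Press, 1970.

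\bibitem{DZZ16} S.~Dyachenko, D.~Zakharov, V.~Zakharov, Primitive potentials and bounded solutions of the KdV equation, Physica D 333 (2016), 148--156.

\bibitem{GHS95} F.~Gesztesy, H.~Holden, B.~Simon, Absolute summability of the trace relation for certain Schr\"odinger operators, Comm. Math. Phys. 168 (1995), 137--161.

\bibitem{GNP97} F.~Gesztesy, R.~Nowell, W.~P\"otz, One-dimensional scattering theory for quantum systems with nontrivial spatial asymptotics, Differential Integral Equations 10 (1997), 521--546.

\bibitem{GGJM21} M.~Girotti, T.~Grava, R.~Jenkins, K.~McLaughlin, Rigorous asymptotics of a KdV soliton gas, Comm. Math. Phys. 384 (2021), 733--784.

\bibitem{GJZZ26} T.~Grava, R.~Jenkins, X.~Zhang, Z.~Zhang, Inverse scattering for the focusing nonlinear Schr\"odinger equation with elliptic background and full soliton gas, arXiv:2606.08321.

\bibitem{HMR16} I.~Hur, M.~McBride, C.~Remling, The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators, Trans. Amer. Math. Soc. 368 (2016), 1251--1270.

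\bibitem{M91} V.~A.~Marchenko, The Cauchy problem for the KdV equation with nondecreasing initial data, in {\it What is Integrability?}, Springer, 1991, 273--318.

\bibitem{N20} P.~Nabelek, Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions, arXiv:1907.09667.

\bibitem{P03} V.~Peller, {\it Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{R23} A.~Rybkin, A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation, arXiv:2208.00572.

\bibitem{R25} A.~Rybkin, Continuous binary Darboux transformation as an abstract framework for KdV soliton gases, arXiv:2512.12495.

\bibitem{S96} B.~Simon, Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators, Proc. Amer. Math. Soc. 124 (1996), 3361--3369.

\bibitem{T14} G.~Teschl, {\it Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.

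\bibitem{VY02} A.~Volberg, P.~Yuditskii, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, Comm. Math. Phys. 226 (2002), 567--605.

\bibitem{YGW26} D.~Yan, X.~Geng, J.~Wei, Large-time asymptotics of a new KdV soliton gas, arXiv:2606.10721.

\bibitem{ZZ20} V.~E.~Zakharov, D.~V.~Zakharov, Generalized primitive potentials, Doklady Math. 101 (2020), 117--121; arXiv:1907.05038.

\bibitem{Z89} X.~Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.

\bibitem{Z26} X.~Zhu, Direct scattering for the KdV equation with a step-like finite-gap potential: a Riemann--Hilbert approach, arXiv:2603.02905.

\end{thebibliography}

\end{document}
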